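\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Optimal Binary Codes over Graphs Correcting\\ a Nearly Linear Number of Node Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies codes that store symbols on the edges of a complete undirected graph with $n$ nodes, where a failed node erases all of its edges. Correcting $\rho$ node failures requires at least $n\rho-\binom{\rho}{2}$ redundancy symbols, and a code with this redundancy is called optimal. We prove that optimal binary linear codes exist for all $\rho\le cn/\log\log n$, where $c>0$ is an absolute constant. In particular, the extra bit in the known triple-node-erasure-correcting codes can be removed at every sufficiently large length. We also prove that an alphabet of size polylogarithmic in $n$ suffices for optimal codes for all $\rho\le n-n/\log n$. Earlier optimal codes in this range use an alphabet of linear size.
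\end{abstract}

\section{Introduction}
In a \emph{code over graphs}, a model due to Yohananov and Yaakobi~\cite{YY}, a codeword assigns a symbol to each of the $\binom{n+1}{2}$ edges of a complete undirected graph with self-loops. The model describes systems whose data is shared by pairs of units, such as neural networks and distributed storage systems. When a node fails, every edge at that node is lost. A code that recovers from any $\rho$ such failures is \emph{$\rho$-node-erasure-correcting}. Its redundancy $r$ obeys the Singleton bound
\begin{equation}\label{eq:singleton}
r\ge n\rho-\binom{\rho}{2},
\end{equation}
and the code is \emph{optimal} if equality holds.

Product codes give optimal codes for every $\rho$ over fields of size $q\ge n-1$, and optimal binary codes for $\rho=2$ are known at prime lengths~\cite{YY,YEY}. For $\rho=3$, Yohananov, Efron, and Yaakobi~\cite{YEY} obtained binary codes of redundancy $3n-2$, one bit above~\eqref{eq:singleton}, when $n$ is a prime modulo which $2$ is primitive. Zabokritskiy~\cite{Z} recently obtained this redundancy unconditionally at infinitely many prime lengths. The same work reaches redundancy $\rho n-(\rho-1)$ for $\rho\le(n+1)/2$ under the primitivity condition, and finds optimal triple-node codes for $n=6,8,10,12$. It leaves open whether an infinite optimal binary family exists for $\rho=3$.

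A second line of work gives up exact optimality. Node failures are symmetric crisscross erasures~\cite{Roth}, so the symmetric rank-metric codes of Schmidt~\cite{Schmidt} correct them, with redundancy $\rho n$ for odd $n$. For fixed $\rho$ there are binary codes within $\rho\log_2 n+O_\rho(1)$ bits of~\eqref{eq:singleton}~\cite{Z}. When $\rho$ is linear in $n$, random binary codes come within $O(n)$ bits of the bound~\cite{KPS}, and explicit codes of positive rate appear in~\cite{KPS,CCS}.

In this paper we show that~\eqref{eq:singleton} is attained exactly over $\F_2$ for all $\rho\le cn/\log\log n$, with no arithmetic condition on $n$. The proof rests on the following idea. A linear decoding problem that cannot be solved exactly over $\F_2$ may become solvable when many identical copies of it are treated as a single problem over an extension field. The edges between failed nodes yield only one copy of such a problem. We use the other erased edges to write this copy as a difference of two bundles of copies, as in $1=(t+1)-t$, and we decode each bundle over its own field. Algebraic geometry codes keep the cost low. The results are existence theorems, and we have not optimized the constants. We do not settle the binary case when $\rho$ is linear in $n$.

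Several ingredients come from earlier work. The base case of our induction is the product construction of~\cite{YY}, and the passage from $(n,\rho)$ to $(n-1,\rho-1)$ is the vertex descent of~\cite{Z}. Our curves are fibre products of Artin--Schreier curves in the manner of~\cite{GV}. The term ``rigid'' and the method of attaching new vectors to a rigid set are borrowed from rigidity theory, as applied to matrix completion in~\cite{SC}.

Section~\ref{sec:defs} fixes the notation and states two decoding lemmas. Section~\ref{sec:polylog} treats alphabets of polylogarithmic size, and Section~\ref{sec:binary} builds on it to prove the binary result. Section~\ref{sec:conc} concludes the paper.

\section{Definitions and Preliminaries}\label{sec:defs}
All fields of scalars are finite of characteristic two, and $\Tr$ is the trace to $\F_2$, applied entrywise to vectors and matrices. Logarithms are to base two, implied constants are absolute, and $[n]=\{0,\dots,n-1\}$. A graph over a field $K$ is given by its labels $e_{i,j}=e_{j,i}\in K$, where $i,j\in[n]$. The \emph{redundancy} of a code $\mathcal C$ is $\binom{n+1}{2}-\log_{|K|}|\mathcal C|$.

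The letter $S$ ranges over the $\rho$-subsets of $[n]$, and $K^S\subseteq K^n$ is the space of vectors supported on $S$. A graph is \emph{covered} by $S$ if each of its nonzero edges meets $S$. An $\F_2$-linear code corrects $\rho$ node failures exactly when no nonzero codeword is covered by any $S$. Deleting a node from all codewords turns an optimal code for $(n,\rho)$ into an optimal code for $(n-1,\rho-1)$. We refer to this as \emph{vertex descent}.

For a vector space $P$, let $\Gamma(P)$ be the space of symmetric tensors in $P\otimes P$. For $U\subseteq V$, let $\Alt(U)$ be the space of alternating tensors in $U\otimes U$, regarded as maps $V^*\to U$. Thus $\Alt(K^S)$ consists of the symmetric matrices with zero diagonal that are supported on $S\times S$.

A matrix $M\in\Hom_K(K^n,K^S)$ defines a graph by $e_{i,i}=M_{i,i}$ and $e_{i,j}=M_{i,j}+M_{j,i}$ for $i\ne j$. This identifies the graphs covered by $S$ with such matrices modulo $\Alt(K^S)$. A tensor $T=\sum_k p_k\otimes p'_k\in\Gamma(K^n)$ defines the binary parity check
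\begin{equation}\label{eq:check}
\Tr\sum_{i\le j}T_{i,j}e_{i,j}=\Tr\sum_{i,j}T_{i,j}M_{i,j}=\Tr\sum_k p_k\cdot Mp'_k .
\end{equation}
If $T\in\Gamma(P)$, then this check depends only on $M|_P$.

We will choose parity checks in rounds. At each stage there is, for each $S$, a binary space of \emph{errors}. There is also a binary space of \emph{available} checks, which does not depend on $S$. A space of checks is \emph{independent} if, for every $S$, none of its nonzero members vanishes on all the errors. A \emph{round} imposes an independent space of available checks, and keeps only the errors that satisfy them. The checks of successive rounds are jointly independent. Hence, if the errors start as the graphs covered by $S$ and end as $\{0\}$, then the imposed checks define an optimal code.

All functions of the errors below are $\F_2$-linear. A $K$-valued function $f$ is \emph{available} if $\Tr(\lambda f)$ is given by an available check for every $\lambda\in K$. A vector-valued function $y$ is \emph{visible through} $P$ if $p\cdot y$ is available for all $p\in P$. The tensors $p\otimes x+x\otimes p$ show that
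\begin{equation}\label{eq:visible}
\text{if $M|_P=0$ for all errors, then $Mx$ is visible through $P$.}
\end{equation}
To \emph{clear} some functions is to perform rounds that keep exactly the errors on which these functions vanish.

Let $(U_S)$ be a family of subspaces of equal dimension in a $K$-space $V$. Unless stated otherwise, $V=V^*=K^n$ and $U_S=K^S$. A subspace of $V^*$ is \emph{spanning} if it restricts onto $U_S^*$ for every $S$. A \emph{frame} is a pair $g=(g^-,g^+)$ with $g^-\subseteq g^+\subseteq V^*$, where $g^+$ is spanning and $g^-$ restricts injectively to every $U_S$. It is \emph{exact} if $g^-=g^+$. Its \emph{types} are the distinct subspaces
\[
N_S=g^-+(g^+\cap U_S^\perp).
\]
Extending the field preserves frames and the number of their types. Functions $y_1,\dots,y_t$ are \emph{free} if they map the errors onto $U_S^t$ for every $S$.

\begin{lemma}\label{lem:clear}
Let $t\ge1$ and let $g$ be a frame over $K$ with at most $|K|^t$ types.
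\begin{enumerate}[(a)]
\item Over the extension of $K$ of degree $t$, there is an exact frame $(b,b)$ with $g^-\subseteq b\subseteq g^+$.
\item Any $t$ free vectors that are visible through $g^+$ can be cleared.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The spaces $N_S$ have a common codimension in $g^+$, and a vector space over a field of size $|K|^t$ is not a union of $|K|^t$ proper subspaces. Start from $b=g^-$, and add vectors of $g^+$ outside all the spaces $b+N_S$ until these spaces equal $g^+$. This proves (a). For (b), combine the $t$ vectors into one vector $y$ over the extension, and impose $p\cdot y=0$ for $p\in b$.
\end{IEEEproof}

The next lemma clears an alternating matrix with the help of free vectors. It is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:alt}
There is an absolute constant $C_0$ with the following property. Let $g$ be a frame over $K$, let $h\subseteq g^-$ be a subspace, and let $R\ge2$ be such that $|K|$, $|g^+/g^-|$, and the number of types of $g$ are at most $2^R$. Suppose that the errors map onto the set of all tuples $(A,y_1,\dots,y_t)$ with $A\in\Alt(K^S)$, $Ah=0$, and $y_j\in K^S$. Suppose also that all $y_j$, and all $Ap$ with $p\in g^+$, are visible through $g^+$. If
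\[
t\log|K|\ge C_0R\log^4R,
\]
then $A,y_1,\dots,y_t$ can be cleared. The first round imposes $p\cdot Ap'=0$ for $p,p'\in g^-$, and it may use any available checks that represent these functions.
\end{lemma}

Lastly, a spanning space $P\subseteq K^n$ is \emph{rigid} if some binary subspace $\cH\subseteq\Gamma(P)$ is independent on $\Hom_K(P,K^S)$ and has kernel $\{A|_P:A\in\Alt(K^S)\}$, for every $S$. It is \emph{rigid around} $h$ if in addition $\Gamma(h)\subseteq\cH$. If $(P,P)$ is an exact frame, then $P$ is rigid with $\cH=\Gamma(P)$. Indeed, $p\cdot Mp'$ is then an arbitrary bilinear form on $P$, and the forms annihilated by $\Gamma(P)$ are the alternating ones.

\section{Optimal Codes over Alphabets of Polylogarithmic Size}\label{sec:polylog}
In this section we construct rigid algebraic geometry codes, and we deduce our first result from them. We use the standard theory of curves over finite fields~\cite{St}. For a divisor $G$, we write $\ell(G)=\dim\cL(G)$, and $i(G)$ is its index of speciality.

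Let $n$ be sufficiently large, let $Q$ be a power of two, and assume that
\begin{equation}\label{eq:range}
\log^{16}n\le Q\le n,\qquad n/\log n\le\rho\le n-n/\log n.
\end{equation}
The three claims below are proved in Appendix~\ref{app:B}.

\begin{claim}\label{cl:curve}
There is a curve over $\F_Q$ of genus $\gamma=O(n/\log^7n)$ with distinct rational points $x_0,\dots,x_{n-1},x_\infty$.
\end{claim}

Fix such a curve and put $D_S=\sum_{i\in S}x_i$. Let $K_l$ be the extension of $K_0=\F_Q$ of degree $2^l$, and define
\[
R=(\gamma+1)\log Q+\log n,\qquad m_l=\log|K_l|,\qquad \sigma_l=\lceil10R/m_l\rceil.
\]
Let $\Lambda$ be the least index with $\sigma_\Lambda=1$. Then $\Lambda=O(\log n)$, and for $l\le\Lambda$ we have $m_l\le20R$ and $m_l\sigma_l\le30R$.

If $G$ avoids $x_0,\dots,x_{n-1}$ and $2\gamma-2<\deg G<n$, we identify $\cL(G)$ with its code of evaluations at these points. By Riemann--Roch, this code is spanning if $i(G-D_S)=0$ for all $S$. It restricts injectively to every $S$ if $\ell(G-D_S)=0$ for all $S$.

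\begin{claim}\label{cl:types}
Let $l\le\Lambda$. A frame $(\cL(G),\cL(G'))$ over $K_l$ with $G\le G'$ and $\deg(G'-G)=O(\sigma_l)$ has at most $2^{O(R)}$ types.
\end{claim}

We will choose $O(\log n)$ places one after another. A place of degree $\delta$ over $K_l$ is \emph{fresh} if the place below it over $K_0$ has degree $2^l\delta$, is none of $x_0,\dots,x_{n-1},x_\infty$, and lies below no earlier choice. Thus a fresh place has $2^l$ distinct conjugates.

\begin{claim}\label{cl:fresh}
Let $l\le\Lambda$, let $G$ be a divisor over $K_l$, and let $\max\{\Delta-1,0\}+\sigma_l\le\delta\le n/2$. Then fresh places of degree $\delta$ over $K_l$ exist, and the following properties hold.
\begin{enumerate}[(a)]
\item If $\ell(G-D_S)\le\Delta$ for all $S$, then some such place $\fp$ has $\ell(G-\fp-D_S)=0$ for all $S$.
\item If $i(G-D_S)\le\Delta$ for all $S$, then some such place $\fp$ has $i(G+\fp-D_S)=0$ for all $S$.
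\end{enumerate}
\end{claim}

We can now present the construction. At level $l$, a bar denotes conjugation in $K_{l+1}/K_l$. The number $C_1$ is a large absolute constant.

\begin{construction}\label{con:ag}
Put $G_0=(\rho-1)x_\infty$, $\Delta_0=\gamma$, and $\Delta_l=\sigma_l$ for $l\ge1$. For $l=0,\dots,\Lambda-1$, choose the following fresh places, with each condition required for all $S$:
\begin{enumerate}[(a)]
\item $\fp_l$ over $K_{l+1}$, of degree $\Delta_l+\sigma_{l+1}$, with $i(G_l+\fp_l-D_S)=0$;
\item $\fq_l$ over $K_{l+1}$, of degree $2\sigma_{l+1}$, with $\ell(G_{l+1}-D_S)=0$, where $G_{l+1}=G_l+\fp_l-\fq_l$;
\item $\ff_l$ over $K_l$, of degree $6\sigma_l$, with $i(G'_l+\ff_l-D_S)=0$, where $G'_l=G_l-\fq_l-\bar\fq_l$;
\item $\fc_l$ over $K_l$, of degree $\lceil C_1\sigma_l\log^4n\rceil$.
\end{enumerate}
Then choose a fresh place $\ff_\Lambda$ of degree one over $K_\Lambda$ with $i(G_\Lambda+\ff_\Lambda-D_S)=0$ for all $S$. Put $E_\Lambda=\ff_\Lambda$ and, for $l<\Lambda$,
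\[
E_l=\ff_l+\fc_l+(\fp_l+E_{l+1})+(\bar\fp_l+\bar E_{l+1}).
\]
For $l\le\Lambda$, define over $K_l$ the code $P_l=\cL(G_l+E_l)$ and the frame $g_l=(\cL(G_l),\cL(G_l+\ff_l))$.
\end{construction}

Claim~\ref{cl:fresh} permits all these choices. Indeed, by induction $\ell(G_l-D_S)=0$ and $i(G_l-D_S)=\Delta_l\le\sigma_l$. Consequently $\ell(G_l+\fp_l-D_S)=\sigma_{l+1}$ and $i(G'_l-D_S)=\Delta_l+4\sigma_{l+1}\le5\sigma_l$. Moreover, $m_l\deg E_l\le m_{l+1}\deg E_{l+1}+O(R\log^4n)$, and so
\begin{equation}\label{eq:degree}
\deg E_0=O\big((R/m_0)\log^5n\big)=O(n/\log^2n).
\end{equation}
Every divisor that defines a code in this section has degree at least $\rho-O(\sigma_0)$ and at most $\rho+\deg E_0$. By~\eqref{eq:range}, these degrees lie strictly between $2\gamma-2$ and $n$.

\begin{lemma}\label{lem:rigid}
For $0\le l\le\Lambda$, the code $P_l$, extended to $K_{l+1}$, is rigid around $\cL(G_l)$.
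\end{lemma}
\begin{IEEEproof}
We use downward induction on $l$. The divisors $G_\Lambda+\ff_\Lambda-D_S$ have $\ell=i=0$. Hence $(P_\Lambda,P_\Lambda)$ is exact, which proves the case $l=\Lambda$.

Let $l<\Lambda$, and extend all spaces to $K=K_{l+1}$. Write $P=P_{l+1}$, $h=\cL(G_l)$, $h'=\cL(G'_l)$, and $\Phi=\cL(G'_l+\ff_l)$. By freshness, the divisors $\fp_l+E_{l+1}$, $\bar\fp_l+\bar E_{l+1}$, $\fq_l$, $\bar\fq_l$, $\ff_l$, and $\fc_l$ have disjoint supports. Together with Riemann--Roch, this gives
\[
P\cap\bar P=h'=\Phi\cap(P+\bar P),\qquad h=(h\cap P)+(h\cap\bar P),\qquad g_l^+=h+\Phi .
\]
Also $h\cap P=\cL(G_l-\fq_l)\subseteq g_{l+1}^-$, and $P+\bar P+\Phi$ has codimension at least $\deg\fc_l$ in $P_l$. The errors are the maps $M\in\Hom_K(P_l,K^S)$, and the available checks are $\Gamma(P_l)$.

\emph{Step 1: Gluing $P$ and $\bar P$.}
A basis of $K_{l+2}$ over $K$ and its dual basis split the errors and checks of $P\otimes K_{l+2}$ into two copies of those of $P$. Conjugate the second copy. The induction hypothesis then gives a binary space
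\[
\Gamma(g^-_{l+1})\oplus\Gamma(\bar g^-_{l+1})\subseteq\cH_1\subseteq\Gamma(P)\oplus\Gamma(\bar P)
\]
that is independent on $\Hom(P,K^S)\oplus\Hom(\bar P,K^S)$, and whose kernel consists of the pairs of alternating matrices.

Let $\cH_2$ be the image of $\cH_1$ in $\Gamma(P+\bar P)$ under addition. Put $k=\dim P$ and $\eta=\dim h'$, and measure binary dimensions in units of $\log|K|$. Addition annihilates the diagonal copy of $\Gamma(h')$, so
\begin{equation}\label{eq:glue}
\dim\cH_2\le2\rho k-2\binom{\rho}{2}-\binom{\eta+1}{2}.
\end{equation}
The kernel of $\cH_2$ in $\Hom(P+\bar P,K^S)$ consists of the pairs of alternating matrices that agree on $h'$. Hence the rank of $\cH_2$ on this space is
\[
\rho(2k-\eta)-\binom{\rho}{2}-\binom{\rho-\eta}{2},
\]
which equals the right-hand side of~\eqref{eq:glue}. Therefore $\cH_2$ is independent, and we impose it.

From now on we work modulo $\Alt(K^S)$, on which all checks vanish. We may thus assume that $M|_P=0$ and $M|_{\bar P}=B|_{\bar P}$, where $B\in\Alt(K^S)$ is arbitrary subject to $Bh'=0$.

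\emph{Step 2: Making free vectors visible.}
Choose a basis $(z_j)$ of $P_l$ modulo $P+\bar P$ that begins with a basis of $\Phi$ modulo $h'$. The errors are parametrized by $B$ and the free vectors $Mz_j$. By Claim~\ref{cl:types}, Lemma~\ref{lem:clear} applies to each of the frames $g_{l+1}$, $\bar g_{l+1}$, and $(h',\Phi)$ once $t$ exceeds a constant multiple of $\sigma_l$. We pad smaller batches with unused free vectors.

By~\eqref{eq:visible}, all the $Mz_j$ are visible through $P$. Using $g_{l+1}$, clear a batch of $O(\sigma_l)$ of them that includes those with $z_j\in\Phi$, so that an even number remain. Now $M$ vanishes on $P+\Phi$, and every $Mx$ is visible through $P+\Phi$. Since $\Phi=\bar\Phi$, the conjugate of $Mx$ is visible through $\bar P+\Phi$.

Arrange the remaining free vectors in pairs $(y,y')$, and use $(h',\Phi)$ to clear all the sums $y+\overline{y'}$. The vectors $y$ remain free, and they are now visible through $P+\bar P+\Phi\supseteq g_l^+$.

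\emph{Step 3: Making $B$ visible.}
The space $g_l^+$ has a basis modulo $h'$ of $O(\sigma_l)$ vectors $x$, each in $P+\Phi$ or in $\bar P$. In the first case $p\cdot Bx=x\cdot Mp$ for $p\in\bar P$, so $Bx$ is visible through $\bar P$. In the second case $Bx=Mx$ is visible through $P$. Assign an unused free vector $y_x$ to each $x$, and clear the sums $y_x+Bx$, using $\bar g_{l+1}$ or $g_{l+1}$, respectively. Afterwards $Bx$ is visible through $g_l^+$ for all $x\in g_l^+$.

\emph{Step 4: Clearing $B$.}
At least $\frac12\deg\fc_l-O(\sigma_l)$ free vectors are still unused. If $C_1$ is large enough, Lemma~\ref{lem:alt} with the frame $g_l$ clears them together with $B$. This proves rigidity.

It remains to include $\Gamma(h)$ among the imposed checks. Write $h\cap P=h'\oplus h_1$ and $h\cap\bar P=h'\oplus h_2$. The space $\Gamma(h)$ is spanned by $\Gamma(h\cap P)+\Gamma(h\cap\bar P)\subseteq\cH_2$ and by the tensors $p\otimes p'+p'\otimes p$ with $p\in h_1$ and $p'\in h_2$. Such a tensor represents $p\cdot Bp'$, so we use these tensors in the first round of Lemma~\ref{lem:alt}.
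\end{IEEEproof}

\begin{theorem}\label{th:polylog}
Let $n$ be sufficiently large and let $q\ge\log^{33}n$ be a power of $4$. For every $1\le\rho\le n-n/\log n$, there is an optimal $\F_2$-linear $\rho$-node-erasure-correcting code of length $n$ over the alphabet $\F_q$.
\end{theorem}
\begin{IEEEproof}
The case $q\ge n-1$ is in~\cite{YY}, so assume that $q<n$ and put $Q=\sqrt q$. If $\rho<n/2$, then by vertex descent it suffices to treat the parameters $(2(n-\rho),n-\rho)$. We may therefore assume~\eqref{eq:range}.

Work over $K_1=\F_q$ and impose the checks that make $P_0$ rigid. Modulo $\Alt(K_1^S)$, we then have $M|_{P_0}=0$. The errors are parametrized by the values of $M$ on a basis of $K_1^n$ modulo $P_0$, which has at least $n/(2\log n)$ elements by~\eqref{eq:degree}. These values are free and are visible through $P_0$. Claim~\ref{cl:types} and Lemma~\ref{lem:clear}, applied to $g_0$, clear them.
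\end{IEEEproof}

\section{Optimal Binary Multiple-Node-Erasure-Correcting Codes}\label{sec:binary}
In this section we prove the main result of the paper.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that, for all $n\ge4$ and $1\le\rho\le cn/\log\log n$, there is a binary linear $\rho$-node-erasure-correcting code of length $n$ with redundancy exactly $n\rho-\binom{\rho}{2}$.
\end{theorem}

Fix a small absolute constant $\varepsilon>0$. By decreasing $c$, we may assume that $n$ is sufficiently large. Let $a$ be the least positive integer with $(a-1)^2\ge16\log\log n$. By vertex descent, it suffices to treat the range
\[
\varepsilon n/(4a^2)\le\rho\le\varepsilon n/a^2 .
\]
In this range $\binom{n}{\rho}\le(en/\rho)^\rho\le2^{(a-1)\rho}$. Hence, for every spanning $X\subseteq F^n$, Lemma~\ref{lem:clear} applies to the frame $(0,X)$ whenever
\begin{equation}\label{eq:batch}
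t\log|F|\ge(a-1)\rho .
\end{equation}

Write $\F(d)$ for $\F_{2^d}$. If $(a-1)^2\le d\le2a^2$, then $Q=2^d$ satisfies~\eqref{eq:range}, and Section~\ref{sec:polylog} supplies two objects.
\begin{itemize}
\item There is a rigid code over $\F(2d)$ of dimension at most $2\rho$, whose nonzero words have at most $2\rho$ zeros.
\item There is a frame $g_0$ over $\F(d)$ with $\dim g_0^+\le2\rho$, for which Lemma~\ref{lem:alt} needs at most $\rho$ free vectors over $\F(d)$. We call it the \emph{standard frame}.
\end{itemize}
If $P$ is rigid and $D$ is an invertible diagonal matrix, then $DP$ is rigid, as the substitution $M\mapsto D^{-1}MD^{-1}$ shows.

Put $K=\F(2a^2)$ and $K'=\F(a)\subseteq K$, and write $K'=\F_2\oplus Z$ as a binary space.

\begin{construction}\label{con:bin}
Choose the following data:
\begin{enumerate}[(a)]
\item a rigid code $P\subseteq K^n$ of dimension at most $2\rho$, and spanning codes $H_1\subseteq\F_2^n$ and $H_2\subseteq K'^n$ of dimensions $2a\rho$ and $3\rho$;
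\item a rigid code $P'$ over $\F(2(a-1)^2)$ and a spanning code $H_3$ over $\F(a-1)$, both of dimension at most $3\rho$;
\item the standard frames $g'$ over $\F((a-1)(2a-1))$ and $g''$ over $\F(a(2a-1))$;
\item a binary code $H=H_1\oplus H'$ of dimension $O(a^2\rho)$, with $\dim H'\ge a\rho$, that contains the traces of all words of the codes and frames above;
\item elements $\theta,\zeta_0,\dots,\zeta_{n-1}\in K$ with $\Tr\theta=1$ and $\Tr\zeta_j=0$.
\end{enumerate}
Define the binary space $J=P+(H_2\otimes_{K'}K)+(H_1\otimes_{\F_2}Z)\subseteq K^n$ and the map $\tau(x)=(\Tr(\zeta_jx_j))_{j\in[n]}$.
\end{construction}

\begin{claim}\label{cl:twist}
The data can be chosen so that the sum defining $J$ is direct and $\tau(x)\notin H$ for all nonzero $x\in J$.
\end{claim}
\begin{IEEEproof}
Generate $H_1,H_2,H_3$ by uniformly random matrices with $2a\rho$, $3\rho$, and $3\rho$ rows. A random matrix over $F$ with $k$ rows fails to generate a spanning code with probability at most $\binom{n}{\rho}|F|^{\rho-k}$. This is $o(1)$ in all three cases. Obtain $P$ from the rigid code of Section~\ref{sec:polylog} by multiplying its coordinates by independent uniform elements of $K\setminus\{0\}$.

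Fix a nonzero choice of coefficients for the generators of the three summands of $J$, and let $x$ be the resulting random word. Its coordinates are independent. If the coefficients of the second or third summand are not all zero, then every $x_j$ lies outside $\F_2$ with probability at least $1/2$. Otherwise, this holds for at least $n-2\rho\ge n/2$ coordinates. By Hoeffding's inequality, $x$ has fewer than $n/8$ coordinates outside $\F_2$ with probability at most $e^{-n/16}$.

There are $2^{O(\varepsilon n)}$ choices of coefficients. For small $\varepsilon$ we can therefore fix the codes so that the sum is direct and every nonzero $x\in J$ has at least $n/8$ coordinates outside $\F_2$.

Next fix $H$, and choose the $\zeta_j$ independently and uniformly in $\ker\Tr$. If $x_j\notin\F_2$, then $\Tr(\zeta_jx_j)$ is a uniform bit. Thus the probability that $\tau(x)\in H$ for some nonzero $x\in J$ is at most $|J||H|2^{-n/8}<1$.
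\end{IEEEproof}

Let $B\in\Alt(F^S)$ be a function of the errors and let $X\subseteq H\otimes F$. We say that $B$ is \emph{exposed on} $X$ if $Bx$ is visible through $H\otimes F$ for all $x\in X$. When $X$ is defined over a subfield, this holds exactly when all components of $B$ over that subfield are exposed on $X$.

\begin{claim}\label{cl:transfer}
Let $F=\F(d)$ with $d\ge a-1$, and let $X,X'\subseteq H\otimes F$ be spanning. Suppose that $B$ is exposed on $X$. Then one round, which uses up $d\dim X'$ free binary vectors visible through $H$, makes $B$ exposed on $X'$.
\end{claim}
\begin{IEEEproof}
Combine the binary vectors into vectors $y_x\in F^S$, one for each $x$ in a basis of $X'$. For $p\in X$, the function $p\cdot Bx=x\cdot Bp$ is available. Hence the sums $y_x+Bx$ are visible through $X$. Since $\dim X'\ge\rho$, condition~\eqref{eq:batch} holds and we can clear these sums. This sets $y_x=Bx$ and places no restriction on the other parameters of the errors.
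\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
The errors are the matrices $M\in\Hom(\F_2^n,\F_2^S)$. Define a matrix $\widetilde M$ over $K$ and a binary map $w$ by
\[
\widetilde M_{i,j}=(\theta+\zeta_i+\zeta_j)M_{i,j},\qquad w(x)=\Tr(\widetilde Mx).
\]
The multipliers are symmetric in $i$ and $j$. Therefore every check~\eqref{eq:check} over $K$, applied to $\widetilde M$, is an available binary check on $M$.

For $x\in H$ we have $w(x)=Mx$. For $x\in J$, the vector $\Tr((\theta+\zeta_i)x)$ lies in $H$ for each $i$, so
\begin{equation}\label{eq:w}
w(x)=M\tau(x)+(\text{a linear function of }M|_H).
\end{equation}
Let $y_1,\dots,y_N$ be the values of $M$ on a basis of $\F_2^n$ modulo $H\oplus\tau(J)$. For small $\varepsilon$ we have $N\ge n/2$. By Claim~\ref{cl:twist} and~\eqref{eq:w}, the errors are parametrized by $y_1,\dots,y_N$ and by an arbitrary binary map $w$ from
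\[
H\oplus J=P\oplus(H_2\otimes K)\oplus(H_1\otimes K')\oplus H'
\]
to $\F_2^S$.

\emph{Step 1: Reduction to one alternating matrix.}
We treat the four summands in order. The map $\widetilde M|_P$ is arbitrary, so we can impose the checks that make $P$ rigid. Then $\widetilde M|_P=A|_P$ for a unique $A\in\Alt(K^S)$. Put $Y=\widetilde M+A$. Symmetric tensors annihilate $A$, so the checks~\eqref{eq:check} are available for $Y$, for $Y'=\Tr_{K/K'}Y$, and for $Y''=\Tr Y$. Apply~\eqref{eq:visible} and Lemma~\ref{lem:clear} three times:
\begin{enumerate}[(i)]
\item since $Y|_P=0$, clear the values of $Y$ on a basis of $H_2$;
\item since now $Y'|_{H_2}=0$, clear the values of $Y'$ on a basis of $H_1$;
\item since now $Y''|_{H_1}=0$, clear the values of $Y''$ on a basis of $H'$.
\end{enumerate}
Each batch is free, because $w$ is still arbitrary on the corresponding summand, and each batch satisfies~\eqref{eq:batch}. We are left with $w(x)=\Tr(Ax)$ on $H\oplus J$, where $A$ and the $y_j$ are arbitrary.

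Adding $A_0\in\Alt(\F_2^S)$ to $M$ adds $A_0$ to $\Tr A$. Thus every remaining graph has a unique representative with $\Tr A=0$, and we keep only these representatives. They satisfy $M|_H=0$. By~\eqref{eq:visible} and~\eqref{eq:w}, the $y_j$ are visible through $H$, the matrix $A$ is exposed on $H_2$, and $A'=\Tr_{K/K'}A$ is exposed on $H_1$.

\emph{Step 2: Clearing $A'$.}
The entries of $A'$ have trace zero. Hence $A'$ amounts to $a-1$ arbitrary binary alternating matrices, all exposed on $H_1$. Combine them into one matrix $B_1$ over $\F(a-1)$, and expose it on $H_3$ by Claim~\ref{cl:transfer}.

Next regard some unused $y_j$ as the values of a linear map on a basis of $P'$. All checks of $\Gamma(P')$ are available for this map, and we impose those that make $P'$ rigid. The map becomes an arbitrary alternating matrix $B_2$ over $\F(2(a-1)^2)$, exposed on $P'$. Expose it on $H_3$ as well.

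Over $\F(a-1)$, the matrices $B_1$ and $B_2$ have $1+2(a-1)=2a-1$ components in total. These form one arbitrary alternating matrix over $\F((a-1)(2a-1))$, exposed on $H_3$. Expose it on $g'^+$ and clear it by Lemma~\ref{lem:alt}.

\emph{Step 3: Clearing the rest.}
Now $\Tr_{K/K'}A=0$. Hence $A$ amounts to $2a-1$ arbitrary alternating matrices over $K'$, all exposed on $H_2$. Combine them into one matrix over $\F(a(2a-1))$, expose it on $g''^+$, and clear it by Lemma~\ref{lem:alt}.

Steps 2 and 3 have used $O(a^2\rho)=O(\varepsilon n)$ of the $y_j$. For small $\varepsilon$, at least $n/4\ge a\rho$ of them remain, and we clear these using the frame $(0,H_1)$. No nonzero error is left, so the imposed checks define an optimal code.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
We proved that binary codes over graphs attain the Singleton bound exactly for up to $cn/\log\log n$ node failures. In particular, redundancy $3n-3$ is achievable for three failures at all large lengths. Over alphabets of polylogarithmic size, the bound is attained for up to $n-n/\log n$ failures. The factor $\log\log n$ in the binary result is the degree of the field of the curve. It remains open whether this factor can be removed, and whether such codes can be constructed explicitly.

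\appendices
\section{Proof of Lemma~\ref{lem:alt}}\label{app:A}
We derive Lemma~\ref{lem:alt} from a statement on arbitrary families of subspaces.

\begin{lemma}\label{lem:general}
There is an absolute constant $C$ with the following property. Let $\cU$ be a family of $r$-dimensional subspaces of an $F$-space $V$, where $|F|,|V|,|\cU|\le2^R$ and $R\ge2$. If $t\log|F|\ge CR\log^4R$, then some space of linear forms on $\Alt(V)\oplus V^t$ restricts bijectively to the dual of $\Alt(U)\oplus U^t$ for every $U\in\cU$.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:alt}]
Since $g^-$ restricts injectively to $K^S$, the matrix $A$ induces an arbitrary alternating form on $g^-/h$. Clear this form, and then clear all $p\cdot y_j$ with $p\in g^-$.

Put $U_S=K^S\cap(g^-)^\perp$. This space embeds in $V=(g^+/g^-)^*$ as the annihilator of $N_S/g^-$, so at most $2^R$ subspaces of $V$ occur. The $y_j$, and the vectors $Ap$ for $p$ in a basis of $g^-$ modulo $h$, now range freely over $U_S$. By Lemma~\ref{lem:clear}, we can clear the latter vectors together with $\lceil R/\log|K|\rceil$ of the $y_j$. Then $A$ is an arbitrary element of $\Alt(U_S)$, and Lemma~\ref{lem:general} provides the last round.
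\end{IEEEproof}

We turn to Lemma~\ref{lem:general}. Put $P=V^*$. All frames in this appendix refer to $\cU$, so they have at most $2^R$ types. The \emph{width} of a frame $g$ is $\dim g^+-\dim g^-$.

A frame $g$ over an extension $K$ of $F$ gives a triple $[g]=(Z,G^-,G^+)$, where $Z=K$ is viewed as an $F$-space and $G^\pm=g^\pm\subseteq P\otimes_FZ$. An \emph{arrangement} is a direct sum of such triples. It is \emph{exact} if all its frames are exact. We identify two arrangements if an $F$-linear isomorphism of their spaces $Z$ matches their subspaces $G^\pm$. In particular, if $g_d$ denotes $g$ over the extension of $K$ of degree $d$, then
\begin{equation}\label{eq:copies}
[g_d]=[g]^{\oplus d}.
\end{equation}

A \emph{move} replaces a summand $[g]$ by $[h]$, where $g$ and $h$ are frames over the same field $K$. Its \emph{cost} is
\[
R+\big(1+\dim(g^++h^+)-\dim(g^-\cap h^-)\big)\log|K| .
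\]
Write $\cA\sim\cA'$ if a sequence of moves joins the two arrangements. Moves are reversible. We say that $\cA$ is \emph{settled} at cost $T$ if $\cA\oplus\cE\sim\cE'$ at total cost at most $T$, for some exact $\cE$ and $\cE'$.

If $\cA\oplus\cA_2\sim\cA_1$ and both $\cA_i$ are settled, then $\cA$ is settled at the sum of the three costs. Indeed, if $\cA_i\oplus\cE_i\sim\cE_i'$, then
\begin{equation}\label{eq:compose}
\cA\oplus\cE_2'\oplus\cE_1\sim\cA\oplus\cA_2\oplus\cE_2\oplus\cE_1\sim\cA_1\oplus\cE_2\oplus\cE_1\sim\cE_1'\oplus\cE_2 .
\end{equation}
We first find a cheap sequence of moves, and then we turn it into parity checks.

\begin{claim}\label{cl:settle}
The arrangement $[(0,P)]$ over $F$ is settled at cost $O(R\log^4R)$.
\end{claim}
\begin{IEEEproof}
For an extension $K$ of $F$, put $\sigma=R/\log|K|$. Let $\alpha\ge0$ and $j\ge1$ be integers with $j(\alpha+j)\ge\sigma+2$. We use the following fact.
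\begin{itemize}
\item[$(*)$] Given at most $2^R$ subspaces of dimension at most $\Delta$ in a $K$-space, some subspace of codimension at most $\Delta+\alpha$ meets each of them in dimension less than $j$.
\end{itemize}
To prove it, take the kernel of a random linear map to $K^{\Delta+\alpha}$. Each given space has fewer than $4|K|^{j(\Delta-j)}$ subspaces of dimension $j$. Each of these lies in the kernel with probability $|K|^{-j(\Delta+\alpha)}$, and $4\cdot2^R|K|^{-j(\alpha+j)}\le1$. Dually, given at most $2^R$ subspaces of codimension at most $\Delta$, adding one subspace of dimension at most $\Delta+\alpha$ makes all their codimensions less than $j$.

\emph{Centers.}
The \emph{defect} of an $r$-dimensional subspace $c\subseteq P\otimes K$ is
\[
\max_{U\in\cU}\dim(c\cap U^\perp)=\max_{U\in\cU}\operatorname{codim}(c+U^\perp).
\]
We call $c$ a \emph{center} if $\sigma\ge1$ and its defect is at most $2\lceil\sqrt{\sigma+2}\rceil$.

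If $c$ has defect $\Delta$ and $\sigma\ge1$, then there is a center $c'$ with
\begin{equation}\label{eq:center}
\dim(c\cap c')\ge r-\Delta .
\end{equation}
Indeed, take $\alpha=0$ and $j=\lceil\sqrt{\sigma+2}\rceil$. By $(*)$, some $X\subseteq c$ of dimension $r-\Delta$ meets every $U^\perp$ in dimension less than $j$. Then $X+U^\perp$ has codimension less than $\Delta+j$. The dual statement gives $X'\supseteq X$ of dimension at most $r+j$ such that every $X'+U^\perp$ has codimension less than $j$. Any $r$-dimensional $c'\supseteq X$ that contains $X'$ or is contained in $X'$ has defect at most $2j$.

\emph{Binary expansions.}
Let $c$ be a center over $K$ and let $1\le d\le\sqrt\sigma$. Apply $(*)$ and its dual over the extension of $K$ of degree $d$, with $j=1$ and $\alpha=\lceil\sigma/d\rceil+1$. We obtain a frame $c(d)$ over that field with $c(d)^-\subseteq c\subseteq c(d)^+$ and with width $O(\sqrt\sigma+\sigma/d)=O(\sigma/d)$. By~\eqref{eq:copies},
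\begin{equation}\label{eq:carry}
[c(d)]^{\oplus p}\sim[c(pd)]\quad\text{at cost }O(R),\qquad p\in\{2,3\},\ pd\le\sqrt\sigma .
\end{equation}

For an integer $N=\sum_{i\in I}2^i\ge0$ with $dN\le\sqrt\sigma$, put $\cB_{c,d}(N)=\bigoplus_{i\in I}[c(2^id)]$. A sum of two or three such arrangements with the same $d$ is brought back to this form by $O(\log\sigma)$ carries, each an instance of~\eqref{eq:carry}. Splitting every summand by~\eqref{eq:carry} and then carrying gives $\cB_{c,pd}(N)\sim\cB_{c,d}(pN)$ at cost $O(R\log\sigma)$. Hence, if $d$ is a power of $2$ or of $3$, then
\begin{equation}\label{eq:radix}
\cB_{c,d}(N)\sim\cB_{c,1}(dN)\quad\text{at cost }O(R\log^2\sigma).
\end{equation}

\emph{The recursion.}
We show that, for every center $c$ and all $0\le N\le\sigma^{2/5}$, the arrangement $\cB_{c,1}(N)$ is settled at cost $C'R\max\{1,\log\sigma\}^4$, where $C'$ is absolute. Fix a large absolute constant $\sigma^*$.

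Suppose first that $1\le\sigma\le\sigma^*$. There are then $O(1)$ summands $[g]$, each of width $O(1)$ over an extension of $K$ of degree $O(1)$. Put $s=\lceil\sigma\rceil$. By Lemma~\ref{lem:clear}(a), each of $[g_s]$ and $[g_{s+1}]$ is one move of cost $O(R)$ away from an exact frame. The identity $[g]\oplus[g_s]=[g_{s+1}]$ therefore settles $[g]$ at cost $O(R)$.

Now let $\sigma>\sigma^*$. Choose a power $d_1$ of $2$ and a power $d_2$ of $3$ in $[\sigma^{1/5},3\sigma^{1/5}]$. Since they are coprime, we can write
\[
N+d_2N_2=d_1N_1,\qquad0\le N_2<d_1 .
\]
For large $\sigma^*$ we have $d_1N_1\le10\sigma^{2/5}\le\sqrt\sigma$ and $N_k\le4\sigma^{1/5}\le(\sigma/d_k)^{2/5}$ for $k=1,2$. By~\eqref{eq:radix} and carrying,
\[
\cB_{c,1}(N)\oplus\cB_{c,d_2}(N_2)\sim\cB_{c,d_1}(N_1)\quad\text{at cost }O(R\log^2\sigma).
\]

By~\eqref{eq:center}, there is a center $c_k$ over the extension of $K$ of degree $d_k$ with $\dim(c\cap c_k)\ge r-O(\sqrt\sigma)$. A move from $c(2^id_k)$ to $c_k(2^i)$ costs $O(R)$, because $2^id_k\le\sqrt\sigma$. Thus $\cB_{c,d_k}(N_k)\sim\cB_{c_k,1}(N_k)$ at cost $O(R\log\sigma)$. The latter arrangement has parameter $\sigma/d_k\le\sigma^{4/5}$, so the induction hypothesis applies to it. By~\eqref{eq:compose}, $\cB_{c,1}(N)$ is settled at cost
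\[
O(R\log^2\sigma)+2(4/5)^4C'R\log^4\sigma\le C'R\log^4\sigma
\]
for large $C'$, since $2(4/5)^4<1$.

Finally, let $c$ be a center over $F$. Since $|P|\le2^R$, one move of cost $O(R)$ takes $[(0,P)]$ to $\cB_{c,1}(1)$.
\end{IEEEproof}

\begin{claim}\label{cl:realize}
If $[(0,P)]$ is settled at cost $T$, then the conclusion of Lemma~\ref{lem:general} holds for some $t$ with $t\log|F|\le2T$.
\end{claim}
\begin{IEEEproof}
We follow the moves from $[(0,P)]\oplus\cE$ to $\cE'$, and build an $F$-space $W=P\oplus W'$ along the way. The errors are the maps $u\in\Hom_F(W,U)$ with $u|_P\in\Alt(U)$. A tensor $p\otimes w\in P\otimes_FW$ is the check $p\cdot u(w)$. On a subspace of $W$ that is a $K$-space, we write $u=\Tr_{K/F}\tilde u$ with $\tilde u$ linear over $K$, and we identify $P\otimes_F(\cdot)$ with $(P\otimes K)\otimes_K(\cdot)$.

A \emph{motion} of an arrangement $(Z,G^-,G^+)$ is a linear map $A:Z\to\Alt(U)$. It acts on $P\otimes Z$ by $p\otimes z\mapsto A(z)p$, and it is determined by its action on $G^+$. Put
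\[
\Gamma^-=(P\otimes G^-)\cap(\Gamma(P)\otimes Z).
\]
This space is the direct sum of the spaces $\Gamma(g^-)$ over the summands, each formed over its own field.

We maintain an injective linear map $\iota:G^+\to W$ and a space $\cH\subseteq P\otimes W$ with the following properties, for every $U\in\cU$:
\begin{enumerate}[(i)]
\item $\cH$ is independent;
\item $u\mapsto u\circ\iota$ is a bijection from the errors that satisfy $\cH$ to the motions;
\item $\iota(G^-)\subseteq W'$ and $(1\otimes\iota)\Gamma^-\subseteq\cH$.
\end{enumerate}
These properties are unaffected by the identification of arrangements. Initially $W=G^+$, the space $W'$ is the sum of the exact frames $b$ of $\cE$, the map $\iota$ is the identity, and $\cH=\bigoplus_b\Gamma(b)$. The properties hold by the observation that ends Section~\ref{sec:defs}.

\emph{One move.}
Split each move in two by passing through the frame $(g^-\cap h^-,g^++h^+)$. We may then assume that one of the two frames $g,h$ over $K$ lies inside the other. Denote the outer frame by $f$ and the inner frame by $e$, so that $f^-\subseteq e^-\subseteq e^+\subseteq f^+$. In both cases
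\[
f^-=g^-\cap h^-,\qquad h^-\subseteq e^-\subseteq e^+\subseteq g^+ .
\]
Write $h^-=f^-\oplus X$ and $h^+=f^-\oplus X'$ with $X\subseteq X'$.

Add to $W'$ a new $K$-space $Y$ whose dimension is the larger of the width of $f$ and $\lceil R/\log|K|\rceil$. Embed $X'$ in $Y$, and let $\pi:Y\to X'$ be a projection. Define the new map $\iota'$ to be this embedding on $X'$, and to agree with $\iota$ on $f^-$ and on the other summands.

Let $u$ satisfy $\cH$, and let $A$ be its motion. Then $y=u|_Y+A\circ\pi$ is an arbitrary element of $\Hom_F(Y,U)$. For $v=\sum_kp_k\otimes w_k\in g^+\otimes_KY$, define the check
\[
v^*=v+(1\otimes\iota)\sum_k\pi(w_k)\otimes p_k .
\]
Since $A$ is alternating, $v^*(u)=v(y)$. For the same reason, $v(u)=v(y)$ for every $v\in\Gamma(X)$, where the second factor is read in $Y$.

Identify $Y$ with an extension field of $K$. By Lemma~\ref{lem:clear}(a), there is an exact frame $b$ with $e^-\otimes Y\subseteq b\subseteq e^+\otimes Y$. It restricts bijectively to the dual of $\Hom_F(Y,U)$. Write $b=\Gamma(X)\oplus b'$ with $f^-\otimes X\subseteq b'$. Add to $\cH$ the space $\Gamma(X)$ and the checks $v^*$ for $v\in b'$.

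These checks are independent and force exactly $y=0$. Hence (i) and (ii) hold for $\iota'$. For (iii), the space $\Gamma(h^-)$ is spanned by $\Gamma(f^-)$, by $\Gamma(X)$, and by the tensors $p\otimes x+x\otimes p$ with $p\in f^-$ and $x\in X$. The image of the first lies in the old $\cH$, and the second has just been added. The images of the remaining tensors are the checks $(p\otimes x)^*$.

\emph{The final count.}
At the end $G^-=G^+$. With $z=\dim_FZ$, we have $\dim G^-=rz$ and $\dim\Gamma^-=\binom{r+1}{2}z$. If $D$ is the dimension of the space of errors, then (i) and (ii) give $\dim\cH=D-\binom r2z$.

Consider only the errors that vanish on $\iota(G^-)$. By (iii) they form the space $\Alt(U)\oplus U^t$ with $t=\dim W'-rz$, and its dimension is $D-r^2z$. By (ii), no nonzero such error satisfies $\cH$. The checks of $(1\otimes\iota)\Gamma^-$ vanish on all of them. A complement of these checks in $\cH$ thus has trivial kernel, and its dimension is
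\[
D-\binom r2z-\binom{r+1}{2}z=D-r^2z .
\]
It is therefore the required space of forms. The initial space $W'$ had dimension $r(z-1)$. So $t$ is at most the total $F$-dimension of the added spaces $Y$, which gives $t\log|F|\le2T$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:general}]
Claims~\ref{cl:settle} and~\ref{cl:realize} handle $\Alt(U)\oplus U^{t_0}$ for some $t_0$ with $t_0\log|F|=O(R\log^4R)$. If $C$ is large, then $|F|^{t-t_0}\ge2^R$, and Lemma~\ref{lem:clear} handles $U^{t-t_0}$.
\end{IEEEproof}

\section{Proofs of Claims~\ref{cl:curve}--\ref{cl:fresh}}\label{app:B}
We use two consequences of the Hasse--Weil theorem for a curve of genus $\gamma$ over $\F_Q$~\cite[Ch.~5]{St}. First, the class number is at most $(1+\sqrt Q)^{2\gamma}$, so the divisors $D_S$ lie in at most $2^{2R}$ linear equivalence classes. Second, the number of places of degree $d$ differs from $Q^d/d$ by less than $(2+7\gamma)Q^{d/2}/d$.

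We also use the following case of the genus formula for elementary abelian extensions~\cite{GS}. Let $\mathcal F\subseteq\F_Q[x]$ be a finite binary space whose nonzero members have odd degree. Then the compositum of the extensions $y^2+y=f(x)$, $f\in\mathcal F$, has degree $|\mathcal F|$ over $\F_Q(x)$, is totally ramified at infinity, and has genus $\sum_{f\ne0}(\deg f-1)/2$.

\begin{IEEEproof}[Proof of Claim~\ref{cl:curve}]
Write $Q=Q_1Q_2$, where $Q_1$ and $Q_2$ are powers of two with $Q_1\le Q_2\le2Q_1$. Put $\nu=\lceil\log(n/Q)\rceil$, and let $\mathcal F$ be the binary span of the $\nu$ polynomials
\[
f_k(x)=x^{k+Q_1}+x^{kQ_2+1},\qquad k=3,5,\dots,2\nu+1 .
\]
Their degrees $kQ_2+1$ are odd and distinct. For $\beta\in\F_Q$ we have $(\beta^{k+Q_1})^{Q_2}=\beta^{kQ_2+1}$, so $\Tr f_k(\beta)=0$. Hence every finite rational point splits completely in the compositum, which has $Q2^\nu+1\ge n+1$ rational points. Its genus is
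\[
O(2^\nu\sqrt Q\log n)=O(n\log n/\sqrt Q)=O(n/\log^7n).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Claim~\ref{cl:types}]
Here $N_S=\cL(G)+\cL(G'-D_S)$. In each linear equivalence class fix one set $S_0$, and write $D_S-D_{S_0}=(f_S)$. The function $f_S$ is a unit at the places of $G'-G$, and its residue modulo $G'-G$ takes at most $|K_l|^{\deg(G'-G)}=2^{O(R)}$ values.

Suppose that $S$ and $S'$ have the same class and the same residue, and put $f=f_S/f_{S'}$. Then $\cL(G'-D_S)=f\cL(G'-D_{S'})$. Also $(f-1)\phi\in\cL(G)$ for every $\phi\in\cL(G'-D_{S'})$, since this function lies in $\cL(G')$ and $f\equiv1$ modulo $G'-G$. Hence $N_S=N_{S'}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Claim~\ref{cl:fresh}]
We may assume that $\Delta\ge1$. Put $d=2^l\delta\le20Rn$. Then
\[
Q^d=|K_l|^\delta\ge2^{10R}|K_l|^{\Delta-1}\ge n^{10}.
\]
At most $2n$ places over $K_0$ are excluded by freshness. Thus the number of fresh places of degree $\delta$ is at least
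\[
Q^d/(4d)\ge2^{10R}|K_l|^{\Delta-1}/(80Rn).
\]

In (a), a place fails only if it occurs in an effective divisor equivalent to some $G-D_S$. There are at most $2^{2R}$ classes, each containing at most $2|K_l|^{\Delta-1}$ effective divisors. These divisors have degree at most $\Delta+\gamma-1\le n$. Hence at most $2n2^{2R}|K_l|^{\Delta-1}$ places fail. Since $2^R\ge n$, this is less than the number of fresh places.

For (b), apply the same count to the divisors $W-G+D_S$, where $W$ is a canonical divisor.
\end{IEEEproof}

\end{document}
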